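\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\BS}{\mathrm{BS}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of forced nonuniqueness in 2D Euler]{Finite-time amplification and forced nonuniqueness: an elementary proof for the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Vishik's nonuniqueness theorem for the forced 2D Euler equations with vorticity in $L^1\cap L^p$. Following Dolce and Mescolini, we use Golovkin's trick to make the problem linear. We then dispense with unstable eigenfunctions: radial vortices are switched on one at a time, and each passes the perturbation to the next scale through a single complex number. The proof consists of an explicit $2\times2$ ODE, Gr\"onwall's inequality and a geometric series. The same force works for all finite $p$.
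\end{abstract}

\maketitle

\section{Introduction}
Consider a forced evolution equation
\begin{equation}\label{eq:gen}
\de_t\omega+B(\omega,\omega)=f,
\end{equation}
where $B$ is bilinear. Take any background $\bar\omega(t,x)$, and let $w$ solve
\begin{equation}\label{eq:lin}
\de_t w+B(\bar\omega,w)+B(w,\bar\omega)=0.
\end{equation}
Expanding $B$ shows that we have two solutions of \eqref{eq:gen} with a common force:
\begin{equation}\label{eq:trick}
\omega^\pm=\bar\omega\pm w,\qquad f=\de_t\bar\omega+B(\bar\omega,\bar\omega)+B(w,w).
\end{equation}
This is \emph{Golovkin's trick} \cite{Golovkin,Lady}, which Dolce and Mescolini \cite{DM} applied to the 2D Euler equations. It reduces nonuniqueness to finding a nonzero solution of the linear problem \eqref{eq:lin} that vanishes at $t=0$.

In \cite{DM} the background is self-similar and $w$ comes from an unstable eigenfunction. The trick, however, puts no restriction on $\bar\omega$. In particular, we may multiply a fixed profile by a function of time, which only changes the speed at which \eqref{eq:lin} runs. Suppose that $B$ commutes with dilations, and that some profile turns some perturbation, in finite time, into an amplified copy of itself that is twice as wide. Rescaled versions of this one event can then be placed end to end, with durations of our choice, so that they accumulate at $t=0$. Our observation is that, for the 2D Euler equations, such an event is much easier to construct than an eigenfunction.

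\subsection{Forced nonuniqueness in 2D perfect fluids}
The 2D Euler equations in vorticity form are
\begin{equation}\label{eq:Euler}
\begin{cases}
\de_t\omega+u\cdot\nabla\omega=f, \qquad x\in\RR^2,\ t\in(0,T),\\
u=\BS(\omega):=\nabla^\perp\Delta^{-1}\omega,\\
\omega|_{t=0}=\omega_0,
\end{cases}
\end{equation}
where $T<\infty$, $\nabla^\perp=(-\de_2,\de_1)$ and $\Delta^{-1}$ is the Newtonian potential. Solutions are understood in the weak sense: for all $\varphi\in C_c^\infty([0,T)\times\RR^2)$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\RR^2}\big(\omega\,\de_t\varphi+\omega\,u\cdot\nabla\varphi+f\varphi\big)\dd x\dd t=-\int_{\RR^2}\omega_0\,\varphi(0,\cdot)\dd x.
\end{equation}
From now on $B(a,b):=\BS(a)\cdot\nabla b$. This operator does commute with dilations:
\begin{equation}\label{eq:scaling}
B\big(a(\lambda\,\cdot),b(\lambda\,\cdot)\big)=B(a,b)(\lambda\,\cdot),\qquad\lambda>0.
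\end{equation}

Yudovich \cite{Yudovich} proved uniqueness for vorticity in $L^1\cap L^\infty$. Vishik \cite{Vishik1,Vishik2} showed that, with a force, uniqueness fails in $L^1\cap L^p$ for every $p\in(2,\infty)$. His argument implements the self-similar scenario of Jia and \v{S}ver\'ak \cite{JS}. As presented in the monograph \cite{book}, it has three parts:
\begin{itemize}
\item[i)] constructing a smooth vortex with an unstable eigenvalue;
\item[ii)] showing that the eigenvalue survives the passage to self-similar variables, which is a singular perturbation, and that the eigenfunction is regular;
\item[iii)] passing from linear to nonlinear instability.
\end{itemize}
Castro, Faraco, Mengual and Solera \cite{CFMS} simplified the proof by starting from a piecewise constant vortex, whose instability is a $2\times2$ computation, and smoothing it with a fixed point argument. Dolce and Mescolini \cite{DM} removed iii) with Golovkin's trick, and treated i) and ii) together by perturbing a neutral mode. The shortest earlier route we know takes i) and ii) from \cite{CFMS} and then applies the trick; Mengual and Solera \cite{MS} follow such a route for dissipative equations.

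Recent preprints of Choi \cite{Choi}, Hou, Qin, Song and Zhang \cite{HQSZ}, and Coiculescu \cite{Coi1,Coi2} obtain nonuniqueness without a force, from nonzero data. That problem is considerably harder, since the nonlinear interactions of infinitely many scales must be controlled.

\subsection{One moment in place of an eigenfunction}
Take a radial vortex whose vorticity is constant on a disk, the \emph{core}, and varies only in a surrounding annulus. Place a perturbation proportional to $\e^{2i\theta}$ in the core. Under the linearized flow it rotates rigidly, and nothing acts back on it, because the background vorticity has no gradient there. Meanwhile it creates new vorticity in the annulus. The annulus feels the core only through its quadrupole moment, so \emph{the new vorticity does not depend on the shape of the initial perturbation}. We can therefore compute the new vorticity first, and afterwards fill the core with a geometric series of shrunken copies of it. The result reproduces itself at twice the size. The only thing to check is that the vortex amplifies the quadrupole moment by a large enough factor. This is a strict inequality at a fixed time, so it can be computed for a piecewise constant vortex and it persists under smoothing.

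Several ingredients come from earlier work. Filonov and Khodunov \cite{FK} combined Golovkin's trick with a background switched on over shrinking time intervals, and with a perturbation that repeats from scale to scale, in a dyadic model. Our vortex is one of the two-jump vortices of \cite{CFMS}, whose instability is classical \cite{Flierl}. Cascades in which the quadrupole moment at one scale excites an instability at the next are central to \cite{Choi,HQSZ}. Radial multiscale backgrounds appear in \cite{Coi1,Coi2}, and concentric unstable profiles in a manuscript prepared by Pappalettera and Sorella, which we know only from the accounts in \cite{Choi,HQSZ}. What we add is the exact reduction to one number described above. Of i)--iii), it leaves only a $2\times2$ computation.

\subsection{Main result}
We prove the following statement, which contains the main theorem of \cite{DM} (Theorem 1.5 there).

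\begin{theorem}\label{th:main}
Let $T\in(0,\infty)$. There are a force $f$ and two solutions $\omega^+,\omega^-$ of \eqref{eq:Euler} with $\omega_0=0$, and hence zero initial velocity, such that
\begin{equation}\label{eq:class}
f,\ \omega^\pm\in C([0,T];L^p(\RR^2))\quad\text{for all }p\in[1,\infty),\qquad u^\pm\in C([0,T];L^2(\RR^2)),
\end{equation}
and $\omega^+(t)\neq\omega^-(t)$ for all $t\in(0,T]$.
\end{theorem}

Golovkin's trick produces solutions in pairs. Nevertheless, a time reversal gives uncountably many, as in the formulation of Vishik's theorem in \cite{book}.

\begin{corollary}\label{cor:many}
There is a force for which \eqref{eq:Euler} has uncountably many solutions with $\omega_0=0$, with the force and the solutions in the classes \eqref{eq:class}.
\end{corollary}

Both results follow from the existence of a perturbation that doubles in size. Here $\theta$ is the polar angle of $x$, and $B$ is extended bilinearly to complex functions.

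\begin{proposition}\label{prop:doubling}
There exist a real radial $\Omega\in C_c^\infty(\RR^2)$ with zero mean, a number $\gamma\in\CC$ with $|\gamma|>2$, and a function $W(\tau,x)=\eta(\tau,|x|^2)\e^{2i\theta}$ in $C^1([0,2\pi]\times\RR^2)$ such that
\begin{gather}
\de_\tau W+B(\Omega,W)+B(W,\Omega)=0,\label{eq:W}\\
W(2\pi,x)=\gamma\,W(0,x/2).\label{eq:doubling}
\end{gather}
Moreover, $\Omega$ and $W$ are supported in $\{|x|\leq2\}$, and $W(\tau,\cdot)\not\equiv0$ for every $\tau$.
\end{proposition}

\begin{remark}
The longer proofs carry information that ours does not. We obtain no self-similar unstable eigenvalue, and our force, like that of \cite{DM} and unlike Vishik's, depends on the perturbation.
\end{remark}

In Section \ref{sec:direct} we deduce the three results above from an inequality for the quadrupole moment, Proposition \ref{prop:gain}. That inequality is proved in Section \ref{sec:gain}. The proofs use no result from the references.

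\section{A direct construction of the solutions}\label{sec:direct}

\subsection{The time-dependent Rayleigh equation}
We first write \eqref{eq:W} in the variable $\rho=|x|^2$. Set $J=[\frac34,3]$, and let $\mu$ be a smooth real function with compact support in the interior of $J$ such that
\begin{equation}\label{eq:mu}
\int_J\mu(\sigma)\dd\sigma=4,\qquad\int_J\sigma\mu(\sigma)\dd\sigma=0.
\end{equation}
Our vortex is
\begin{equation}\label{eq:vortex}
\Omega(x)=g(|x|^2),\qquad g(\rho)=\int_\rho^\infty\mu(\sigma)\dd\sigma.
\end{equation}
It is smooth and vanishes for $\rho\geq3$, and $\int\Omega\dd x=\pi\int\sigma\mu\dd\sigma=0$. Its velocity is $\BS(\Omega)=v(\rho)\,(-x_2,x_1)$, where
\[
v(\rho)=\frac1{2\rho}\int_0^\rho g(\sigma)\dd\sigma=\frac12\int_J\min\Big\{1,\frac\sigma\rho\Big\}\mu(\sigma)\dd\sigma.
\]
In particular, $v=2$ in the core $\rho\leq\frac34$.

Let $W=\eta(\rho)\e^{2i\theta}\in C_c^1(\RR^2)$. Put $K(\rho,\sigma)=\min\{\rho/\sigma,\sigma/\rho\}$ and
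\[
\phi(\rho)=-\frac18\int_0^\infty K(\rho,\sigma)\eta(\sigma)\dd\sigma
=-\frac1{8\rho}\int_0^\rho\sigma\eta(\sigma)\dd\sigma-\frac\rho8\int_\rho^\infty\frac{\eta(\sigma)}\sigma\dd\sigma.
\]
Differentiating twice gives $4(\rho\phi')'-4\phi/\rho=\eta$. Since $\Delta=4\de_\rho\rho\,\de_\rho+\rho^{-1}\de_\theta^2$, the bounded function $\Phi=\phi(\rho)\e^{2i\theta}$ satisfies $\Delta\Phi=W$ away from the origin. The potential $\Delta^{-1}W$ is bounded too, because $W$ has zero mean. Their difference is bounded and harmonic in the punctured plane, hence constant, and so $\BS(W)=\nabla^\perp\Phi$. From $\nabla\Omega=-2\mu(\rho)x$ and $x\cdot\nabla^\perp=-\de_\theta$ we get
\[
B(\Omega,W)=v\,\de_\theta W=2iv\eta\,\e^{2i\theta},\qquad B(W,\Omega)=2\mu\,\de_\theta\Phi=4i\mu\phi\,\e^{2i\theta}.
\]
Thus \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:Rayleigh}
\de_\tau\eta(\tau,\rho)=-2iv(\rho)\eta(\tau,\rho)+\frac i2\mu(\rho)\int_0^\infty K(\rho,\sigma)\eta(\tau,\sigma)\dd\sigma,\qquad\rho>0.
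\end{equation}

The vorticity created in the annulus will be $\mu h$, where $h$ solves
\begin{equation}\label{eq:h}
\de_\tau h=A_\mu h+\frac{i}{2\rho}\e^{-4i\tau}\quad\text{for }\rho\in J,\qquad h|_{\tau=0}=0,
\end{equation}
and, with the notation $\mathrm{d}\mu=\mu(\sigma)\dd\sigma$,
\begin{equation}\label{eq:A}
(A_\mu h)(\rho)=i\int_J\Big[\frac12K(\rho,\sigma)h(\sigma)-\min\Big\{1,\frac\sigma\rho\Big\}h(\rho)\Big]\dd\mu(\sigma).
\end{equation}
The quadrupole moment $\int\sigma\eta\dd\sigma$ of the whole perturbation will be
\begin{equation}\label{eq:m}
m_\mu(\tau)=\e^{-4i\tau}+\int_J\sigma h(\tau,\sigma)\dd\mu(\sigma).
\end{equation}
Formulas \eqref{eq:h}--\eqref{eq:m} make sense for any finite signed measure $\mu$ on $J$. Indeed, $A_\mu$ is bounded on $C(J)$ with norm at most $\frac32|\mu|(J)$, so the linear ODE \eqref{eq:h} has a unique solution in $C^1(\RR;C(J))$. When $\mu$ is smooth, $A_\mu$ is also bounded on $C^1(J)$, as one sees by splitting the integral at $\sigma=\rho$. In that case $h\in C^1(\RR\times J)$.

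\begin{proposition}\label{prop:gain}
There is a real $\mu\in C_c^\infty((\frac34,3))$ satisfying \eqref{eq:mu} for which $|m_\mu(2\pi)|>32$.
\end{proposition}

We postpone the proof to Section \ref{sec:gain}.

\subsection{Constructing the doubling perturbation}

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Take $\mu$ from Proposition \ref{prop:gain}, and let $\Omega$ and $h$ be given by \eqref{eq:vortex} and \eqref{eq:h}. We extend $\mu h$ by zero outside $J$ and define
\[
M=m_\mu(2\pi),\qquad\gamma=\frac M{16},\qquad q(\rho)=\mu(\rho)h(2\pi,\rho),\qquad\eta_0(\rho)=\sum_{j\geq1}\gamma^{-j}q(4^j\rho).
\]
Then $|\gamma|>2$, and $\eta_0$ vanishes for $\rho\geq\frac34$. By \eqref{eq:m} we have $\int\sigma q\dd\sigma=M-1$, and therefore
\begin{equation}\label{eq:moment}
\int_0^\infty\sigma\eta_0(\sigma)\dd\sigma=(M-1)\sum_{j\geq1}(16\gamma)^{-j}=(M-1)\sum_{j\geq1}M^{-j}=1.
\end{equation}
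We set
\[
\eta(\tau,\rho)=\e^{-4i\tau}\eta_0(\rho)+\mu(\rho)h(\tau,\rho),\qquad W(\tau,x)=\eta(\tau,|x|^2)\e^{2i\theta}.
\]
The function $Q(x)=q(|x|^2)\e^{2i\theta}$ belongs to $C^1_c(\RR^2)$, and the series $\eta_0(|x|^2)\e^{2i\theta}=\sum_{j\geq1}\gamma^{-j}Q(2^jx)$ converges in $C^1$ because $|\gamma|>2$. Hence $W$ is $C^1$. It is supported in $\{|x|\leq2\}$, and by \eqref{eq:moment} it never vanishes identically in the core.

Let us check \eqref{eq:Rayleigh}. For $\rho\leq\frac34$ it reads $\de_\tau\eta=-4i\eta$, which holds. For $\rho\geq3$ both sides vanish. For $\rho\in J$ we have $\eta=\mu h$, and \eqref{eq:moment} gives
\[
\int_0^\infty K(\rho,\sigma)\eta(\tau,\sigma)\dd\sigma=\frac{\e^{-4i\tau}}\rho+\int_JK(\rho,\sigma)h(\tau,\sigma)\dd\mu(\sigma).
\]
So on $J$ equation \eqref{eq:Rayleigh} is \eqref{eq:h} multiplied by $\mu(\rho)$. This proves \eqref{eq:W}. Finally,
\[
\eta(2\pi,\rho)=\eta_0(\rho)+q(\rho)=\sum_{j\geq0}\gamma^{-j}q(4^j\rho)=\gamma\,\eta_0(\rho/4)=\gamma\,\eta(0,\rho/4),
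\]
which is \eqref{eq:doubling}.
\end{proof}

\subsection{Gluing the scales}
If $a$ is bounded, has zero mean and is supported in $\{|x|\leq R\}$, then
\begin{equation}\label{eq:energy}
\|\BS(a)\|_{L^2}\lesssim R^2\|a\|_{L^\infty}.
\end{equation}
Indeed, for $R=1$ the Biot--Savart integral gives $|\BS(a)(x)|\lesssim(1+|x|)^{-2}\|a\|_{L^\infty}$, and the general case follows by scaling.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may take $T=1$, since the equation is invariant under the change $(\omega,f)\mapsto(T^{-1}\omega(t/T),T^{-2}f(t/T))$. Fix a smooth $\chi:[0,1]\to[0,2\pi]$ equal to $0$ near $0$ and to $2\pi$ near $1$. For $n\geq1$ and $t\in I_n=[\frac1{n+1},\frac1n]$, put $\tau_n(t)=\chi(n(n+1)t-n)$ and
\begin{equation}\label{eq:solution}
\bar\omega(t,x)=\tau_n'(t)\,\Omega(2^nx),\qquad w(t,x)=\Re\big(\gamma^{-n}W(\tau_n(t),2^nx)\big),
\end{equation}
with $\Omega,\gamma,W$ from Proposition \ref{prop:doubling}. By \eqref{eq:W}, \eqref{eq:scaling} and the fact that $\Omega$ is real, this pair solves \eqref{eq:lin} on each $I_n$. Near the endpoints of $I_n$, the background vanishes and $w$ does not depend on $t$. For $n\geq2$, the two definitions of $w$ at $t=1/n$ agree, because \eqref{eq:doubling} gives
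\[
\gamma^{-n}W(2\pi,2^nx)=\gamma^{-(n-1)}W(0,2^{n-1}x).
\]
Hence $\bar\omega$ and $w$ are $C^1$ and solve \eqref{eq:lin} on $(0,1]\times\RR^2$. Since $\bar\omega$ is radial, $B(\bar\omega,\bar\omega)=0$. By \eqref{eq:trick}, the functions $\omega^\pm=\bar\omega\pm w$ are classical solutions for $t>0$ with the continuous force
\[
f=\de_t\bar\omega+B(w,w).
\]
They differ at every $t>0$, since $\Re(c\,\e^{2i\theta})$ vanishes for all $\theta$ only if $c=0$.

It remains to examine the limit $t\to0$. For $t\in I_n$, the functions $\omega^\pm(t)$ and $f(t)$ are supported in $\{|x|\leq2^{1-n}\}$, and $\omega^\pm(t)$ have zero mean. We have $|\tau_n'|\lesssim n^2$ and $|\tau_n''|\lesssim n^4$. Moreover, $|w|+|B(w,w)|\lesssim1$ by \eqref{eq:scaling}, because $|\gamma|\geq1$ and $W$ is $C^1$ with compact support. Therefore $|\omega^\pm|+|f|\lesssim n^4$, and together with \eqref{eq:energy} this yields
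\[
\|\omega^\pm(t)\|_{L^p}+\|f(t)\|_{L^p}\lesssim n^4\,4^{-n/p},\qquad\|u^\pm(t)\|_{L^2}\lesssim n^4\,4^{-n},\qquad t\in I_n.
\]
For every $p<\infty$ these bounds tend to zero as $n\to\infty$. Setting $\omega^\pm(0)=f(0)=0$, we obtain the continuity in \eqref{eq:class} at $t=0$. At positive times it follows from continuity in $L^\infty$, the bound on the supports and \eqref{eq:energy}. Finally, we integrate the equation against $\varphi$ over $(\delta,1)\times\RR^2$ and let $\delta\to0$. This gives \eqref{eq:weak} with $\omega_0=0$.
\end{proof}

\begin{remark}
The force has zero mean, since $\Omega$ does and $B(w,w)=\operatorname{div}(w\,\BS(w))$. By \eqref{eq:energy}, the force $\BS(f)$ in the momentum equation therefore belongs to $C([0,T];L^2)$. This covers the additional requirement in \cite[Theorem 1.1]{CFMS}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Again let $T=1$, and keep $\bar\omega,w,f$ as above. For $j\geq1$ and $t\in D_j=[2^{-j},2^{1-j}]$, let $s(t)$ be the distance from $t$ to the nearer endpoint of $D_j$. Given any sequence of signs $\kappa=(\kappa_j)_{j\geq1}$, define
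\[
\omega_\kappa(t)=s'(t)\,\bar\omega(s(t))+\kappa_j\,w(s(t)),\qquad\tilde f(t)=f(s(t)),\qquad t\in D_j.
\]
The equation is invariant under $(\omega,f)(t)\mapsto(-\omega,f)(c-t)$, so $\omega_\kappa$ solves it with force $\tilde f$ on each half of $D_j$. At the midpoint $s=2^{-j-1}$, and near this time $\bar\omega=0$ and $w$ is stationary. Thus $\omega_\kappa$ is a classical solution in the interior of $D_j$. Since $s(t)\to0$ at the endpoints of $D_j$ and as $t\to0$, all the norms in \eqref{eq:class} tend to zero there. Hence $\omega_\kappa$ and $\tilde f$ belong to the stated classes, and \eqref{eq:weak} follows by integrating by parts on each $D_j$ and summing. The force does not depend on $\kappa$. At the midpoint of $D_j$ the solution equals $\kappa_jw(2^{-j-1})\neq0$, so different sequences give different solutions.
\end{proof}

\section{Amplification of the quadrupole moment}\label{sec:gain}

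\begin{proof}[Proof of Proposition \ref{prop:gain}]
We compute $m_\mu$ for a measure with two atoms, and then mollify.

\medskip
\textbf{Step 1:} Let $\mu_0=8\delta_1-4\delta_2$, which satisfies \eqref{eq:mu}. The corresponding vorticity is $4$ for $|x|<1$, $-4$ for $1<|x|<\sqrt2$, and zero outside. Let $h$ solve \eqref{eq:h} with $\mu=\mu_0$, and write $h_k(\tau)=h(\tau,k)$ for $k=1,2$. Then
\[
m:=m_{\mu_0}=\e^{-4i\tau}+8h_1-8h_2.
\]
The integral $\int\min\{1,\sigma/\rho\}\dd\mu_0(\sigma)$ equals $4$ at $\rho=1$ and $0$ at $\rho=2$. Evaluating \eqref{eq:h} at these two points, we find
\begin{align*}
h_1'&=i(4h_1-h_2)-4ih_1+\tfrac i2\e^{-4i\tau}=-ih_2+\tfrac i2\e^{-4i\tau},\\
h_2'&=i(2h_1-2h_2)+\tfrac i4\e^{-4i\tau}=\tfrac i4m.
\end{align*}
It follows that $m'=-8ih_2-2im$, and so
\[
m''+2im'-2m=0,\qquad m(0)=1,\qquad m'(0)=-2i.
\]
The solution is
\[
m(\tau)=\e^{-i\tau}(\cosh\tau-i\sinh\tau).
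\]
In particular, $|m(2\pi)|\geq\cosh2\pi>32$.

\medskip
\textbf{Step 2:} For $0<\eps<\frac14$, let $\mu_\eps$ be the convolution of $\mu_0$ with an even, nonnegative mollifier supported in $[-\eps,\eps]$. Then $\mu_\eps\in C_c^\infty((\frac34,3))$ satisfies \eqref{eq:mu}. Also $|\mu_\eps|(J)=12$, so $A_{\mu_\eps}$ has norm at most $18$ on $C(J)$. Let $h^\eps$ be the corresponding solution of \eqref{eq:h}. With $h$ as in Step 1, the difference $d_\eps=h^\eps-h$ satisfies
\[
\de_\tau d_\eps=A_{\mu_\eps}d_\eps+r_\eps,\qquad d_\eps|_{\tau=0}=0,\qquad r_\eps:=(A_{\mu_\eps}-A_{\mu_0})h.
\]
By \eqref{eq:A}, $r_\eps(\tau,\rho)$ is the integral against $\mu_\eps-\mu_0$ of a fixed function of $(\tau,\rho,\sigma)$, which is uniformly continuous on $[0,2\pi]\times J\times J$. Hence $r_\eps\to0$ uniformly on $[0,2\pi]\times J$ as $\eps\to0$. By Gr\"onwall's inequality, so does $d_\eps$. Consequently,
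\[
m_{\mu_\eps}(2\pi)-m(2\pi)=\int_J\sigma\,d_\eps(2\pi,\sigma)\dd\mu_\eps(\sigma)+\int_J\sigma\,h(2\pi,\sigma)\dd(\mu_\eps-\mu_0)(\sigma)\longrightarrow0.
\]
Thus $\mu=\mu_\eps$ has the required properties for $\eps$ small enough.
\end{proof}

\end{document}
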